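# Label-Setting for Non-Convex Hamilton–Jacobi Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Can a Dijkstra-like method compute the value of a differential game, or the arrival time of a front whose Hamiltonian is not convex? And how far from each gridpoint must such a method look? We answer both questions for equations $H(x,\nabla u)=1$ in which $H$ is Lipschitz and positively homogeneous in the gradient, assuming neither convexity nor controllability. We construct a monotone causal scheme that Dial's method solves exactly in $O(n)$ operations on $n$ gridpoints. Each value is computed once, from $8d$ evaluations of $H$ in dimension $d$. Lipschitz solutions are approximated with error $O(\sqrt h)$ on a fixed stencil. On growing stencils, at the same cost, the method converges pointwise for every minimum-time problem in this class, even if the value function is discontinuous or infinite. We also show that the fixed stencils have optimal size and radius in the worst case, and that growth is unavoidable in general.

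## 1. INTRODUCTION

Static Hamilton–Jacobi equations describe arrival times of fronts, minimum times in optimal control, and capture times in pursuit-evasion games. Discretizing such an equation on $n$ gridpoints produces $n$ coupled nonlinear equations. If each value depends only on smaller ones, the system is *causal*, and a label-setting method solves it in a single pass. This is the basis of Fast Marching [22, 24] and of its extensions to convex anisotropic Hamiltonians [1, 17, 23].

Whether the approach extends to non-convex Hamiltonians is a long-standing question. Bardi and Maldonado López ask explicitly whether Dijkstra's algorithm can be used for differential games and non-convex Hamilton–Jacobi equations [4]. Their positive answer [5] requires a grid adapted to the dynamics. Cacace, Cristiani, and Falcone [8] note that a complete theory of such methods is missing, and they expect it to be hard to develop. The best general guarantees that we know of are for iterative narrow band methods [16, 19], which need $O(n\log^2 n)$ operations to reach a tolerance comparable to the discretization error.

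In this paper we give a label-setting method for all Lipschitz, positively homogeneous Hamiltonians. It takes $O(n)$ operations, involves no iteration or tolerance, and accesses the Hamiltonian only through point evaluations. It achieves causality by truncating values, which resembles a criterion of Gaspard and Vladimirsky [13] for stochastic shortest path problems: causality holds if any outcome of an action can be excluded at a small enough price. We rewrite this exclusion as a truncation of the successor values. In that form it makes no reference to convexity, and it can be built into a scheme.

We review prior work and explain this reformulation in §2. The scheme is defined in §3, where we also show how to solve it in linear time (Theorem 5). In §4 we prove an error bound for continuous solutions (Theorem 9) and pointwise convergence for general minimum-time problems (Theorem 11). Lower bounds on stencils follow in §5 (Theorem 13). Limitations and open directions are discussed in §6.

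## 2. Isaacs Equations and Monotone Causality

### 2.1. Background, prior work, and notation

Let $\Omega\subset\mathbb R^d$ be bounded and open, with $d\ge2$, and let $q\in C(\partial\Omega)$. We consider

$$H(x,\nabla u(x))=1\quad\text{in }\Omega,\qquad u=q\quad\text{on }\partial\Omega. \tag{2.1}$$

We assume that there are constants $L,L'>0$ such that, for all $x,y\in\Omega$ and $p,p'\in\mathbb R^d$:

**(H1)** $H(x,\alpha p)=\alpha H(x,p)$ for all $\alpha\ge0$;

**(H2)** $|H(x,p)-H(x,p')|\le L\|p-p'\|_\infty$;

**(H3)** $|H(x,p)-H(y,p)|\le L'|x-y|\,|p|$.

These assumptions cover $H=|p|F(x,p/|p|)$ for any Lipschitz normal speed $F$. They also cover the Isaacs Hamiltonians

$$H(x,p)=\inf_b\sup_a\frac{-f(x,a,b)\cdot p}{C(x,a,b)},$$

where the dynamics $f$ and running cost $C$ are bounded and uniformly Lipschitz in $x$, and $\inf C>0$. We do not assume that $H(x,p)>0$ for $p\neq 0$, which would amount to local controllability.

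Solutions are understood in the viscosity sense [3]. An upper semicontinuous $v$ is a *subsolution* if $H(y,\nabla\varphi(y))\le1$ whenever $\varphi\in C^2$ and $v-\varphi$ has a local maximum at $y\in\Omega$. A lower semicontinuous $w:\Omega\to(-\infty,+\infty]$ is a *supersolution* if $H(y,\nabla\varphi(y))\ge1$ whenever $w-\varphi$ has a finite local minimum at $y$. Replacing $H$ by $\max(H,0)$ changes neither notion and preserves **(H1)–(H3)**. We therefore assume $H\ge0$ in §3 and §4.

For convex $H$, causal schemes are usually obtained by choosing a stencil that is acute relative to the set of available velocities. Ordered Upwind Methods [23] enlarge the stencil at run time. Their cost is $O(\Upsilon^{d-1}n\log n)$, where $\Upsilon$ is the ratio of the largest speed to the smallest. Precomputed stencils are studied in [1, 13, 17, 25], and some convex models without local controllability are treated in [18]. Maxima and minima of causal schemes are again causal [19, 20], which covers Hamiltonians supplied with a suitable finite decomposition.

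For games, Dijkstra's algorithm extends to deterministic min-max problems on graphs [5, 14], and marching methods for Isaacs equations were explored numerically in [7, 10]. General non-convex equations are usually treated by iterating a non-causal scheme, as in Lax–Friedrichs sweeping [15]. Mansour and Mirebeau [16] solve such schemes to a tolerance $\varepsilon$ in $O(n\log^2(n/\varepsilon))$ operations. Mirebeau and Mouheb [19] recently obtained $O(n|\log\varepsilon|\log(n/\varepsilon))$. Under standard assumptions, the schemes they use have error $O(\sqrt h)$. We reach the same order of accuracy in $O(n)$ operations by using a different discretization.

**Notation:** We write $a\wedge b=\min(a,b)$, applied pointwise to functions, and $\operatorname{osc}u=\max u-\min u$. The vectors $e_1,\dots,e_d$ form the canonical basis.

### 2.2. Oblique Projections and Truncation

In a stochastic shortest path problem, an action has a cost $C$ and leads to its successor nodes with probabilities $\xi=(\xi_j)$. For $0<\xi_r<1$, the *oblique projection* $\gamma_r$ is the distribution $\xi$ conditioned on avoiding the $r$-th successor. Suppose that every possible successor can also be reached deterministically, at a cost of at least $\delta>0$. Gaspard and Vladimirsky [13, §3.3] prove that Dial's method [11] with bucket width $\delta$ applies if every non-deterministic action satisfies

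$$C\ \ge\ (1-\xi_r)\,\check C(\gamma_r)+\xi_r\delta\qquad\text{for each of its successors } r. \tag{2.2}$$

Here $\check C$ is the lower convex envelope of the cost.

This criterion concerns a single decision maker, so the Hamiltonians it covers are convex. However, its equality case can be expressed through the successor values $W_j$.

**Observation 1 (Projection as Truncation).** *Let $C_r=(C-\xi_r\delta)/(1-\xi_r)$ be the largest price of $\gamma_r$ allowed by (2.2). For all $W$ and $t$,*

$$\min\{C+\xi\cdot W,\ C_r+\gamma_r\cdot W\}\le t
\iff
C+\sum_{j\ne r}\xi_jW_j+\xi_r\big(W_r\wedge(t-\delta)\big)\le t .$$

*Proof:* Multiplying $C_r+\gamma_r\cdot W\le t$ by $1-\xi_r$ and rearranging gives the equivalent inequality $C+\sum_{j\ne r}\xi_jW_j+\xi_r(t-\delta)\le t$. □

Thus, offering the projected action has the same effect as capping a successor value at $t-\delta$. Once every value is capped, we may combine the results by any monotone rule, convex or not. The property obtained in this way is called strict causality in [19].

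**Definition 2 ($\delta$-Causal Operators).** A map $T$ from grid functions to $(-\infty,+\infty]$ is *$\delta$-causal* if, for all $W$ and $t\in\mathbb R$,

$$T(W)\wedge(t+\delta)=T(W\wedge t)\wedge(t+\delta).$$

This property is preserved by infima and maxima, and it remains true when $\delta$ is decreased.

The difficulty is to cap values without losing consistency. For example, the Lax–Friedrichs scheme uses downwind neighbors, and capping them changes its output even on affine functions. We need a monotone scheme whose caps are inactive on affine functions.

## 3. A Causal Scheme and Its Single-Pass Solution

### 3.1. The Update Operator

To compute the value at $x$, we locate a slightly earlier level set on a few grid lines near $x$. We regard it as a graph and advance that graph by one Lax–Friedrichs step [9]. The numerical diffusion then acts on the position of the level set, so no downwind values are needed. The description of an interface by column heights is borrowed from volume-of-fluid methods; see, e.g., [21].

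The scheme has three parameters: the grid spacing $h$, a slope bound $M\ge1/L$, and a boundary layer width $s$. Set

$$\Upsilon=\lceil LM\rceil,\qquad \tau=Mh,\qquad \delta=\frac{\tau}{2\Upsilon},\qquad R=4(d-1)\Upsilon,\qquad \rho=\sqrt5\,Rh .$$

Since $LM\le\Upsilon\le2LM$, we have

$$\frac h{4L}\le\delta\le\frac h{2L},\qquad \delta\le\frac\tau2,\qquad \rho^2\le c_0\tau^2,\quad\text{where } c_0=320\,d^2L^2 . \tag{3.1}$$

We always require $s\ge\rho$. Define

$$G=\Omega\cap h\mathbb Z^d,\qquad X=\{x\in G:\ \operatorname{dist}(x,\partial\Omega)>s\}.$$

Fix $x\in X$ and $W:G\to\mathbb R$.

*Heights.* A *mode* is a direction $\nu\in\{\pm e_1,\dots,\pm e_d\}$. It has $2(d-1)$ *columns*, one for each $e_i\perp\nu$ and each sign:

$$z_j=x+h(\pm Re_i+j\nu),\qquad j=-2R,\dots,2R .$$

These points are within distance $\rho$ of $x$, so they belong to $G$. Given a level $\lambda$, let $j$ be the smallest index with $W(z_j)\ge\lambda$. The *height* of the column is

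$$g_i^\pm=\begin{cases}
-\infty,& \text{if } j=-2R,\\[2pt]
2Rh,&\text{if there is no such } j,\\[2pt]
h\left(j-1+\dfrac{\lambda-W(z_{j-1})}{\big(W(z_j)\wedge(\lambda+\tau)\big)-W(z_{j-1})}\right),&\text{otherwise.}
\end{cases} \tag{3.2}$$

*Advancing the graph.* The predicted height of the front above $x$ after a time $\sigma$ is

$$\Psi_\nu(g,\sigma)=\sum_{e_i\perp\nu}\frac{g_i^++g_i^-}{2(d-1)}
+\sigma\,H\Big(x,\ \nu-\sum_{e_i\perp\nu}\frac{g_i^+-g_i^-}{2Rh}\,e_i\Big). \tag{3.3}$$

We set $\Psi_\nu=-\infty$ if some height is $-\infty$. For $k\in\mathbb Z$, take all heights at the level $\lambda=k\tau$ and define

$$\sigma_k(W)=\min\{\sigma\in[2\tau,4\tau]:\ \Psi_\nu(g,\sigma)\ge0\text{ for some }\nu\},$$

with $\min\emptyset=+\infty$. Since (3.3) is affine in $\sigma$, computing $\sigma_k$ takes at most one evaluation of $H$ per mode. The predicted arrival time at $x$ is

$$S(W)=\inf_{k\in\mathbb Z}\ \big(k\tau+\sigma_k(W)\big). \tag{3.4}$$

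It is finite, because $\sigma_k=+\infty$ for $k\tau\le\min W$ and $\sigma_k=2\tau$ for $k\tau>\max W$.

*The discrete system.* Let $m(W)=\min_\nu W(x+h\nu)$ be the smallest value among the $2d$ nearest neighbors of $x$. The update operator is

$$T_x(W)=\min\Big\{m(W)+\tau,\ \max\{m(W)+\delta,\ S(W)\}\Big\}. \tag{3.5}$$

Its stencil has $O(d^3\Upsilon)$ points. With $\hat x$ denoting a closest point of $\partial\Omega$ to $x$, we solve

$$U(x)=T_x(U)\quad\text{for }x\in X,\qquad U(x)=q(\hat x)\quad\text{for }x\in G\setminus X . \tag{3.6}$$

**Proposition 3 (Monotone $\delta$-Causality).** *The quantity $\sigma_k(W)$ is nondecreasing in $W$, nonincreasing in $k$, and determined by $W\wedge(k+1)\tau$. The operator $T_x$ is nondecreasing and $\delta$-causal.*

*Proof:* Let $b$ be the piecewise linear function on $[-2R,2R]$ with $b(j)=(W(z_j)-\lambda)\wedge\tau$. Then $g_i^\pm/h$ is the first point at which $b\ge0$. It is replaced by $-\infty$ if that point is $-2R$, and by $2R$ if there is no such point. Increasing $b$ cannot increase this quantity. Hence the heights are nonincreasing in $W$, nondecreasing in $\lambda$, and determined by $W\wedge(\lambda+\tau)$.

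Now take arbitrary real heights and increase one of them by $\Delta>0$. The first term of (3.3) grows by $\Delta/(2(d-1))$. For $0\le\sigma\le4\tau$, **(H2)** shows that the second term changes by at most

$$\frac{4\tau L\Delta}{2Rh}=\frac{LM}{\Upsilon}\cdot\frac{\Delta}{2(d-1)}\le\frac{\Delta}{2(d-1)} .$$

So $\Psi_\nu$ is nondecreasing in every height. The claims about $\sigma_k$ and the monotonicity of $S$ and $T_x$ follow.

Each map $W\mapsto k\tau+\sigma_k(W)$ is $\tau$-causal. Indeed, if $t\ge(k+1)\tau$, then replacing $W$ by $W\wedge t$ does not change it. If $t<(k+1)\tau$, then all its values are at least $(k+2)\tau>t+\tau$. The maps $m+\delta$ and $m+\tau$ are $\delta$-causal because $m(W\wedge t)=m(W)\wedge t$. Since $T_x$ is built from these maps by infima and maxima, it is $\delta$-causal. □

**Remark 4.** The cap in (3.2) is an oblique projection. Consider a waypoint at a fraction $\xi\in(0,1)$ of the way from $z_{j-1}$ to $z_j$. It is counted as lying behind the front when

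$$(1-\xi)W(z_{j-1})+\xi\big(W(z_j)\wedge(\lambda+\tau)\big)\le\lambda .$$

Apply Observation 1 with $t=\lambda+\sigma$ and with $\sigma-\tau$ in place of $\delta$. This test amounts to offering the stochastic action $(1-\xi,\xi)$ at cost $\sigma$, together with its projection onto $z_{j-1}$ at cost $\sigma+\tau\xi/(1-\xi)$. These two costs give equality in (2.2).

### 3.2. Label-Setting in Linear Time

We use Dial's buckets $B_i=[i\delta,(i+1)\delta)$. First place the nodes of $G\setminus X$ into buckets according to their prescribed values. Then process the buckets in increasing order, starting with the one containing $\min q$, until all nodes are accepted. Stage $i$ has two steps.

1. Accept all nodes in $B_i$ and set $K=\lfloor i\delta/\tau\rfloor$.
2. Evaluate (3.5) at each unlabeled $x\in X$ that has a nearest neighbor in $B_i$, and place $x$ in the bucket of its label. In this evaluation, compute $m$ from the accepted neighbors. In (3.4), use only $k\in\{K-4,\dots,K-1\}$ and read every unaccepted value as $K\tau$.

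Labels are never revised.

Let $D=\operatorname{diam}\Omega$, and let $n$ be the number of gridpoints in a closed axis-parallel cube of side $D$ containing $\Omega$. The sets $G$ and $X$ and the boundary values are given on this array. We work on a random access machine, with unit cost for arithmetic, comparisons, and rounding down.

**Theorem 5 (Exact Solution in a Single Pass).** *The system (3.6) has a unique solution, and the above algorithm computes it exactly. Each $x\in X$ is evaluated once, using at most $8d$ evaluations of $H$. The number of other operations is*

$$O\big(d^2n+L\operatorname{osc}(q)/h\big),$$

*with an absolute implied constant.*

Since $d\ge2$, the second term is $o(n)$ as $h\to0$. For $q=0$ the bound does not depend on $H$ or $M$ at all.

*Proof:* We may assume $X\ne\emptyset$.

*Existence and uniqueness.* Let $N(x)\le D/h+1$ be the number of grid steps in the direction $e_1$ needed to leave $X$ from $x$. Consider the functions that take the prescribed values on $G\setminus X$ and satisfy

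$$\min q\le W(x)\le\max q+\tau N(x)\qquad\text{on }X. \tag{3.7}$$

They form a complete lattice. Since $m+\delta\le T_x\le m+\tau$, the nondecreasing map $(T_x)_{x\in X}$ sends this lattice into itself. Tarski's fixed point theorem gives a solution $U$.

If $U'$ is another solution and $U\wedge t=U'\wedge t$, then $\delta$-causality gives $U\wedge(t+\delta)=U'\wedge(t+\delta)$. Starting with $t$ below all values of both functions, we obtain $U=U'$.

*Four levels suffice.* Suppose $K\tau\le m<(K+1)\tau$. For $k\ge K$ we have $k\tau+\sigma_k\ge(K+2)\tau>m+\tau$, so these terms do not affect (3.5).

If $\sigma_k<\infty$ for some $k<K-4$, then $\sigma_{K-4}<\infty$ by Proposition 3. In that case $(K-4)\tau+\sigma_{K-4}\le K\tau\le m$, so (3.5) equals $m+\delta$ with or without the terms $k<K-4$.

Hence only $k=K-4,\dots,K-1$ are needed. By Proposition 3, these four terms are determined by $U\wedge K\tau$.

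*Correctness.* We claim that at the start of stage $i$, all assigned labels agree with $U$ and every node with $U<(i+1)\delta$ is labeled. This holds at the first stage, since $U\ge\min q+\delta$ on $X$.

Suppose it holds at stage $i$. After step 1, the accepted nodes are exactly those with $U<(i+1)\delta$. A node $x$ evaluated in step 2 has no neighbor in an earlier bucket, so $m(U)\in B_i$ is computed correctly. Since $\tau/\delta$ is an integer, $B_i\subset[K\tau,(K+1)\tau)$. The values read by the algorithm agree with $U$ after truncation at $K\tau$. Thus $x$ receives the label $T_x(U)=U(x)\ge m+\delta$, which lies in a later bucket.

Finally, any $x\in X$ with $U(x)<(i+2)\delta$ has $m(U)<(i+1)\delta$, so it is labeled by the end of stage $i$. This proves the claim.

*Cost.* By (3.1) and (3.7), the number of buckets is at most $4L\operatorname{osc}(q)/h+2\Upsilon(D/h+1)+2$. Since $X\neq\emptyset$, we have $\Upsilon h\le s\le D$. The middle term is therefore $O((D/h)^2)=O(n)$.

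Each node uses four levels and $2d$ modes. It thus needs $8d$ values of $H$ and $16d(d-1)$ heights. A height takes $O(1)$ operations once the index $j$ in (3.2) is known.

To find these indices, we use the following case of a theorem of Gabow and Tarjan [12]. On a fixed list of $n$ items, any online sequence of $Q$ operations of the forms "mark an item" and "find the first unmarked item at or after a given one" takes $O(n+Q)$ time.

We keep one list for each mode $\nu$ and each lag $l\in\{1,2,3,4\}$. It enumerates the array line by line in the direction $\nu$, so every column of that mode is a contiguous part of it. The marked items are the nodes with $U<(K-l)\tau$. When $K$ increases, the new marks are read from buckets already processed, and each bucket is read once per lag. A single query at $z_{-2R}$ then gives $j$ or shows that it does not exist. There are $8d$ lists and $O(d^2n)$ queries, which proves the bound. □

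## 4. Convergence to the Viscosity Solution

### 4.1. Consistency

We first verify that the caps are inactive on affine functions of slope at most $M$.

**Lemma 6 (Affine Data).** *Let $\ell(z)=c+p\cdot(z-x)$ with $\|p\|_\infty\le M$, and put $\eta=H(x,p)$.*

1. *If $\eta\le1$, then $S(\ell)\ge c+2\tau(1-\eta)$.*
2. *If $\eta\ge1$, then $S(\ell)\le c-\tau(1-1/\eta)$.*

*Proof:* Consider a mode with $p\cdot\nu>0$. The hyperplane $\{\ell=\lambda\}$ meets the lines containing its columns at the heights

$$\tilde g_i^\pm=\frac{\lambda-c\mp Rh\,p_i}{p\cdot\nu}.$$

Consecutive values of $\ell$ in a column differ by $h\,p\cdot\nu\le\tau$, so the cap in (3.2) is inactive. Hence $g_i^\pm\le\tilde g_i^\pm$, with equality whenever $|\tilde g_i^\pm|<2Rh$. For the heights $\tilde g$, the vector appearing inside $H$ in (3.3) is $p/(p\cdot\nu)$. By **(H1)**,

$$\Psi_\nu(\tilde g,\sigma)=\frac{\lambda-c+\sigma\eta}{p\cdot\nu}. \tag{4.1}$$

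For part 1, suppose $\Psi_\nu(g,\sigma)\ge0$ for some mode $\nu$, level $\lambda$, and $\sigma\in[2\tau,4\tau]$. We claim that $c-\lambda\le\sigma\eta$. If $p\cdot\nu>0$, this follows from $g\le\tilde g$, the monotonicity of $\Psi_\nu$, and (4.1). If $p\cdot\nu\le0$, we use the fact that all heights are finite, so $\ell(z_{-2R})<\lambda$ in each column. Averaging over the columns gives $c-2Rh\,p\cdot\nu<\lambda$, and hence $c-\lambda<0\le\sigma\eta$. In both cases,

$$\lambda+\sigma\ge c+\sigma(1-\eta)\ge c+2\tau(1-\eta).$$

For part 2, choose $\nu$ with $p\cdot\nu=\|p\|_\infty$. This is at least $1/L$ by **(H2)**. Choose $\lambda=k\tau$ with $3\tau\le c-\lambda<4\tau$. Then

$$|\tilde g_i^\pm|<4\tau L+Rh\le(4\Upsilon+R)h\le2Rh,$$

so $g=\tilde g$. The time $\sigma=\max\{2\tau,(c-\lambda)/\eta\}$ lies in $[2\tau,4\tau]$ and makes (4.1) nonnegative. Therefore

$$S(\ell)\le\lambda+\sigma=c-\min\{c-\lambda-2\tau,\ (c-\lambda)(1-1/\eta)\}\le c-\tau(1-1/\eta). \qquad\square$$

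**Lemma 7 (Quadratic Test Functions).** *Let $x\in X$, $0<\kappa<1$, $0\le A\le\kappa/(c_0\tau)$, and $\|p\|_\infty\le M/2$. Put $\ell(z)=W(x)+p\cdot(z-x)$.*

1. *If $W(x)\le T_x(W)$ and $W(z)\le\ell(z)+\frac A2|z-x|^2$ on the stencil, then $H(x,p)<1+\kappa$.*
2. *If $W(x)\ge T_x(W)$ and $W(z)\ge\ell(z)-\frac A2|z-x|^2$ on the stencil, then $H(x,p)>1-\kappa$.*

*Proof:* Write $c=W(x)$. By (3.1), the quadratic term is at most $\kappa\tau/2$ on the stencil. At the nearest neighbors it is at most $\tau/(10R^2)<\delta$.

For part 1, suppose $H(x,p)\ge1+\kappa$. Then $h\|p\|_\infty\ge h/L\ge2\delta$, so $m(W)+\delta<c$. Monotonicity and Lemma 6 give

$$S(W)\le S(\ell+\kappa\tau/2)\le c+\frac{\kappa\tau}2-\frac{\kappa\tau}{1+\kappa}<c .$$

Hence $T_x(W)\le\max\{m+\delta,S\}<c$, a contradiction.

For part 2, suppose $H(x,p)\le1-\kappa$. We have $m(W)>c-\tau/2-\delta\ge c-\tau$. Also,

$$S(W)\ge S(\ell-\kappa\tau/2)\ge c-\kappa\tau/2+2\kappa\tau>c .$$

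Hence $T_x(W)\ge\min\{m+\tau,S\}>c$, a contradiction. □

Both convergence theorems use the doubling of variables technique [9]. We state the common step for a general penalty $\beta$.

**Lemma 8 (No Interior Maximum).** *Let $0<\kappa<1/2$. Suppose $\beta\in C^2(\mathbb R^d)$ satisfies $\|D^2\beta\|\le\kappa/(c_0\tau)$ everywhere, and*

$$|\nabla\beta(z)|\le M/2,\qquad L'|z|\,|\nabla\beta(z)|\le\kappa\qquad\text{for }|z|\le s .$$

*Let $V(x)\le T_x(V)$ on $X$, let $U$ solve (3.6), let $w$ be a supersolution, and let $v$ be a subsolution. Then neither of the functions*

$$\Phi^+(x,y)=V(x)-(1+2\kappa)w(y)-\beta(x-y),$$
$$\Phi^-(x,y)=(1-2\kappa)v(y)-U(x)-\beta(x-y)$$

*attains a finite maximum over $G\times\Omega$ at a pair with $x\in X$ and $|x-y|\le s$.*

*Proof:* Suppose that $\Phi^+$ does, and put $p=\nabla\beta(x-y)$. Maximality in the first variable gives $V(z)\le V(x)+\beta(z-y)-\beta(x-y)$ on $G$. Taylor's formula and Lemma 7 yield $H(x,p)<1+\kappa$. Maximality in the second variable, the supersolution property, and **(H1)** yield $H(y,p)\ge1+2\kappa$. This is impossible, since $|H(x,p)-H(y,p)|\le\kappa$ by **(H3)**.

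For $\Phi^-$, put $p=-\nabla\beta(x-y)$. The same steps give $H(x,p)>1-\kappa$ and $H(y,p)\le1-2\kappa$, which again contradicts **(H3)**. □

### 4.2. Continuous Solutions

**Theorem 9 (Error Bound).** *Let $u\in C(\bar\Omega)$ be a viscosity solution of (2.1), with a concave increasing modulus of continuity $\omega$. Suppose that*

$$M\ge\frac{16\,\omega(s)}s\qquad\text{and}\qquad\kappa:=8\,\omega(s)\Big(L'+\frac{c_0\tau}{s^2}\Big)<\frac12 .$$

*Then the solution of (3.6) satisfies*

$$\max_G|U-u|\le2\,\omega(s)+2\kappa\operatorname{osc}u .$$

*Proof:* Take $\beta(z)=4\omega(s)|z|^2/s^2$. Then $\|D^2\beta\|=8\omega(s)/s^2$, and $|\nabla\beta(z)|\le8\omega(s)/s$ for $|z|\le s$. So Lemma 8 applies, and we use it with $V=U$ and $v=w=u$.

Let $(x,y)$ maximize $\Phi^+$ over $G\times\bar\Omega$, and put $r=|x-y|$. Comparison with the pair $(x,x)$ gives $4\omega(s)r^2/s^2\le2\omega(r)$. If $r>s$, concavity gives $\omega(r)\le\omega(s)r/s$, and then $r\le s/2$, which is absurd. So $r\le s$.

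If $x\in X$, then $y\in\Omega$, contradicting Lemma 8. Hence $U(x)=u(\hat x)$ with $|x-\hat x|\le s$, and so $|U(x)-u(y)|\le2\omega(s)$. For any $z\in G$, the inequality $\Phi^+(z,z)\le\Phi^+(x,y)$ now gives

$$U(z)-u(z)\le U(x)-u(y)+2\kappa\big(u(z)-u(y)\big)\le2\omega(s)+2\kappa\operatorname{osc}u .$$

For the same reasons, a maximizer $(x,y)$ of $\Phi^-$ has $|x-y|\le s$ and $x\notin X$. Then

$$u(z)-U(z)\le u(y)-U(x)+2\kappa\big(u(z)-u(y)\big),$$

which obeys the same bound. □

**Corollary 10 (Rates).** *Let $u$ be as in Theorem 9.*

1. *If $\omega(r)=M_0r^\alpha$ with $0<\alpha\le1$, choose $s=h^{1/(3-\alpha)}$ and $M=\max\{1/L,\,16M_0s^{\alpha-1}\}$. Then the error is $O(h^{\alpha/(3-\alpha)})$. In particular, for Lipschitz $u$ the error is $O(\sqrt h)$, and the stencil in grid units does not depend on $h$.*
2. *For any $\omega$, the error tends to zero with the choice*

$$M=h^{-1/2},\qquad s=h^{1/8}. \tag{4.2}$$

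*Proof:* In both cases $\tau=O(s^2)$. So, for small $h$, we have $\rho\le s$, the required bounds on $M$ hold, and $\kappa=O(\omega(s))$. □

### 4.3. General Minimum-Time Problems

Without controllability, (2.1) may have no continuous solution, since the capture time can jump across a barrier or be infinite. For $q=0$, the standard generalized solution is the smallest nonnegative supersolution; see [2] and [3, Chapter V] for its relation to game values. The boundary layer in (3.6) enlarges the target slightly, a device also used in [2].

**Theorem 11 (Convergence without Controllability or Continuity).** *Assume only **(H1)–(H3)** and $q=0$. Let $U^h$ solve (3.6) with the parameters (4.2). There is a smallest nonnegative supersolution $u:\Omega\to[0,+\infty]$, and*

$$\lim_{h\to0}U^h(y_h)=u(y)\qquad\text{for every }y\in\Omega,$$

*where $y_h$ is a gridpoint closest to $y$.*

*Proof:* Define the lower relaxed limit [6] by

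$$u(y)=\liminf_{h\to0,\ x\to y}U^h(x).$$

It is nonnegative and lower semicontinuous.

*Step 1: $u$ is a supersolution.* Suppose $u-\varphi$ has a finite local minimum at $y$. After subtracting $|\cdot-y|^2$ from $\varphi$, this minimum is strict on a closed ball $B\subset\Omega$ centered at $y$. Take a sequence $h\to0$ realizing the lower limit at $y$, and let $x_h$ minimize $U^h-\varphi$ over $G\cap B$. Every limit point of $(x_h)$ minimizes $u-\varphi$ on $B$, so $x_h\to y$.

Fix $\kappa\in(0,1)$. Since $s,\rho,\tau\to0$ and $M\to\infty$, part 2 of Lemma 7 eventually applies at $x_h$, with $A=\max_B\|D^2\varphi\|$. It gives $H(x_h,\nabla\varphi(x_h))>1-\kappa$. Letting $h\to0$ and then $\kappa\to0$, we obtain $H(y,\nabla\varphi(y))\ge1$.

*Step 2: an upper bound.* Let $w\ge0$ be any supersolution. Extend it by zero to $\partial\Omega$, which preserves lower semicontinuity. Fix $\Theta>0$ and $\kappa\in(0,1/2)$, and put $V=U^h\wedge\Theta$. For $x\in X$, causality gives

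$$T_x(V)\ge T_x(V)\wedge(\Theta+\delta)=T_x(U^h)\wedge(\Theta+\delta)\ge V(x).$$

We use the penalty

$$\beta(z)=\frac{\kappa}{2L'}\log\Big(1+\frac{|z|^2}{\varepsilon^2}\Big),\qquad\varepsilon=h^{1/6}.$$

Direct differentiation gives

$$L'|z|\,|\nabla\beta|\le\kappa,\qquad|\nabla\beta|\le\frac{\kappa}{2L'\varepsilon},\qquad\|D^2\beta\|\le\frac{\kappa}{L'\varepsilon^2}.$$

Since $M\varepsilon\to\infty$ and $\tau/\varepsilon^2\to0$, Lemma 8 applies for small $h$. Since $s/\varepsilon\to\infty$, we may also assume that $\beta(z)>\Theta$ whenever $|z|>s$.

The upper semicontinuous function $\Phi^+$ attains its maximum over $G\times\bar\Omega$ at some pair $(x,y)$. Suppose this maximum is positive. Then $V(x)>0$, so $x\in X$. Also $\beta(x-y)<\Theta$, so $|x-y|\le s$ and $y\in\Omega$. This contradicts Lemma 8.

Therefore $\Phi^+\le0$. In particular, for every $y\in\Omega$ and all small $h$,

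$$U^h(y_h)\wedge\Theta\le(1+2\kappa)w(y)+\beta(y_h-y).$$

The last term is $O(h^2/\varepsilon^2)$. Letting $h\to0$, then $\kappa\to0$ and $\Theta\to\infty$, we find

$$u(y)\le\liminf_{h\to0}U^h(y_h)\le\limsup_{h\to0}U^h(y_h)\le w(y).$$

So $u$ lies below every nonnegative supersolution. By Step 1 we may take $w=u$, which proves the convergence. □

## 5. How Large Must a Causal Stencil Be?

### 5.1. Lower Bounds

Cacace, Cristiani, and Falcone [8] give numerical evidence that single-pass methods using only adjacent gridpoints cannot handle general Hamiltonians. We prove a quantitative form of this conclusion for monotone label-setting schemes.

Let $H=H(p)$, and let $E\subset\mathbb Z^d\setminus\{0\}$ be finite. Consider an operator $T$ that depends only on the values at $x-he$ for $e\in E$. Write $\ell_p(z)=p\cdot(z-x)$. We call $T$ *admissible for $H$* if it has the following three properties.

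**(S1)** Monotonicity: $T$ is nondecreasing.

**(S2)** Causality: $T(W)\le t$ if and only if $T(W\wedge t)\le t$.

**(S3)** Consistency: $T(\ell_p)\le0$ if $H(p)>1$, and $T(\ell_p)>0$ if $H(p)<1$.

Condition **(S2)** follows from $\delta$-causality for any $\delta>0$. It also holds for the usual Fast Marching update. The next statement is a non-convex counterpart of the acuteness conditions in [13, 23, 25].

**Proposition 12 (Necessary Condition on the Stencil).** *Suppose that $H$ satisfies **(H1)** and has an admissible operator on $E$. If $H(p)>0$ and $H$ is differentiable at $p$, then $\nabla H(p)$ is a nonnegative combination of the vectors in $E_p=\{e\in E:\ p\cdot e>0\}$.*

*Proof:* Let $b$ satisfy $b\cdot e\ge0$ for all $e\in E_p$. We claim that $H(p+b)\ge H(p)$. Otherwise, after scaling $p$ and $b$ by the same positive factor, we have $H(p+b)<1<H(p)$. On the stencil, $\ell_{p+b}\wedge0\le\ell_p\wedge0$. Since $T(\ell_p)\le0$, conditions **(S1)** and **(S2)** give $T(\ell_{p+b})\le0$. This contradicts **(S3)**.

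Applying the claim to small positive multiples of $b$ gives $\nabla H(p)\cdot b\ge0$. The result follows from Farkas' lemma. □

**Theorem 13 (Sharpness of the Stencil Bounds).** *Let $(r,\theta)$ be the polar coordinates of $(p_1,p_2)$.*

1. *For an integer $k\ge1$, let $H_k(p)=2|p|+r\sin k\theta$. Every admissible operator for $H_k$ uses at least $k$ points, and one of them is at least $kh/2$ away from $x$. The operator (3.5) with $M=1$ is admissible. For fixed $d$, it uses $O(k)$ points, all within distance $O(kh)$.*
2. *For $H(p)=|p|+2p_1$, no operator on a finite stencil is admissible.*

*Proof:* For part 1, let $p$ be the unit vector in the $(e_1,e_2)$-plane at the angle $\theta_j=2\pi j/k$. Let $p^\perp$ be its rotation by $\pi/2$ in that plane. Then $\nabla H_k(p)=2p+kp^\perp$. By Proposition 12, some $e\in E$ satisfies

$$e\cdot p>0\qquad\text{and}\qquad e\cdot p^\perp\ge\tfrac k2\,e\cdot p .$$

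The planar projection of $e$ therefore has its polar angle in $[\theta_j+\arctan(k/2),\ \theta_j+\pi/2)$. These $k$ arcs have length $\arctan(2/k)<2\pi/k$, so they are disjoint and $|E|\ge k$. For $j=0$, the product $e\cdot p$ is a positive integer, so $|e|\ge k/2$.

For the upper bound, note that $H_k(p)\ge|p|$ and that **(H2)** holds with $L=\sqrt d\,(k+2)$. With $M=1$ we have $\Upsilon=O(k)$, and Proposition 3 gives **(S1)** and **(S2)**. To check **(S3)**, we use $m(\ell_p)+\tau=h(1-\|p\|_\infty)$ and distinguish three cases.

- If $H_k(p)<1$, then $\|p\|_\infty<1$. So $m+\tau>0$, and $S>0$ by Lemma 6.
- If $H_k(p)>1$ and $\|p\|_\infty\ge1$, then $m+\tau\le0$.
- If $H_k(p)>1$ and $\|p\|_\infty<1$, then $S<0$ by Lemma 6, and $m+\delta<0$ by (3.1).

For part 2, take $p=(\cos\theta,\sin\theta,0,\dots,0)$ with $\pi/2<\theta<2\pi/3$. Then $H(p)>0$ and $\nabla H(p)=p+2e_1$. The unit circle centered at $2e_1$ lies below the ray of angle $\pi/6$ and touches it only at $\theta=2\pi/3$. So the polar angle of $\nabla H(p)$ is less than $\pi/6$.

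By Proposition 12, some vector of $E$ has a planar projection with polar angle in $(\theta-\pi/2,\ \pi/6)$. As $\theta\uparrow2\pi/3$, these intervals decrease to the empty set. No finite $E$ can meet all of them. □

### 5.2. Examples

**Example 1: a front with positive speed; fixed stencil.** Suppose $q=0$ and $H(x,p)\ge F_1|p|$ with $F_1>0$. By the standard theory [3], (2.1) has a solution with Lipschitz constant $1/F_1$. Corollary 10 gives error $O(\sqrt h)$ with $\Upsilon=\lceil16L/F_1\rceil$. For convex $H$, this $\Upsilon$ agrees with the anisotropy ratio of [23] up to a factor depending only on $d$, provided that $L$ and $F_1$ are the best constants. The stencil has $O(\Upsilon)$ points and radius $O(\Upsilon h)$. By part 1 of Theorem 13, neither order can be improved over this class of Hamiltonians.

**Example 2: strong currents and pursuit-evasion; growing stencil.** The Hamiltonian in part 2 of Theorem 13 describes a boat in a current twice as fast as the boat itself. No fixed stencil is admissible for it, although it is convex. The game Hamiltonian $H=v_P(x)|p_P|-v_E(x)|p_E|$, with $p=(p_P,p_E)$ and positive Lipschitz speeds $v_P,v_E$, is neither convex nor coercive. Theorems 5 and 11 apply to both. With the parameters (4.2), the stencil has $O(h^{-1/2})$ points, but each update reads only $O(d^2)$ values and the total cost remains $O(n)$.

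## 6. CONCLUSIONS

We have shown that label-setting methods require neither convexity nor controllability. Every equation satisfying **(H1)–(H3)** has a monotone causal discretization that can be solved exactly in linear time. The numerical solutions converge uniformly whenever the Dirichlet problem has a continuous solution, and pointwise for all minimum-time problems in this class. Causality comes from truncations, which resemble the oblique projections of [13]. Applying the truncations to the position of a level set keeps the scheme consistent.

Our results are asymptotic, and we have not tested the method numerically. The error constant grows with the anisotropy because of the Lax–Friedrichs step. On a given grid, an iterative solver with a compact stencil, such as that of [19], may therefore be more accurate. A less diffusive flux and locally chosen values of $L$ and $M$ are natural improvements to try.

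Several questions remain open. Theorem 11 gives no rate, and it covers neither state constraints nor non-constant exit costs. The lower bounds in §5 concern monotone schemes that accept nodes in order of value, so they do not rule out other acceptance rules. Finally, column heights also carry information about curvature, and it would be interesting to know whether a similar construction handles fronts with curvature-dependent speed.

## References

[1] Alton K, Mitchell IM (2012) An ordered upwind method with precomputed stencil and monotone node acceptance for solving static convex Hamilton–Jacobi equations. *J. Sci. Comput.* 51:313–348.

[2] Bardi M, Bottacin S, Falcone M (1995) Convergence of discrete schemes for discontinuous value functions of pursuit-evasion games. *New Trends in Dynamic Games and Applications*, 273–304 (Birkhäuser).

[3] Bardi M, Capuzzo-Dolcetta I (1997) *Optimal Control and Viscosity Solutions of Hamilton–Jacobi–Bellman Equations* (Birkhäuser).

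[4] Bardi M, Maldonado López JP (2014) A Dijkstra-type algorithm for dynamic games. Slides, Question 2. *Numerical Methods for PDEs: Optimal Control, Games and Image Processing*, Rome.

[5] Bardi M, Maldonado López JP (2016) A Dijkstra-type algorithm for dynamic games. *Dyn. Games Appl.* 6:263–276.

[6] Barles G, Souganidis PE (1991) Convergence of approximation schemes for fully nonlinear second order equations. *Asymptotic Anal.* 4:271–283.

[7] Cacace S, Cristiani E, Falcone M (2011) A local ordered upwind method for Hamilton–Jacobi and Isaacs equations. *Proc. 18th IFAC World Congress*.

[8] Cacace S, Cristiani E, Falcone M (2014) Can local single-pass methods solve any stationary Hamilton–Jacobi–Bellman equation? *SIAM J. Sci. Comput.* 36:A570–A587.

[9] Crandall MG, Lions PL (1984) Two approximations of solutions of Hamilton–Jacobi equations. *Math. Comp.* 43:1–19.

[10] Cristiani E, Falcone M (2006) A fast marching method for pursuit-evasion games. *Communications to SIMAI Congress* 1.

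[11] Dial RB (1969) Algorithm 360: Shortest-path forest with topological ordering. *Comm. ACM* 12:632–633.

[12] Gabow HN, Tarjan RE (1985) A linear-time algorithm for a special case of disjoint set union. *J. Comput. System Sci.* 30:209–221.

[13] Gaspard ME, Vladimirsky A (2023) Monotone causality in opportunistically stochastic shortest path problems. arXiv:2310.14121.

[14] Grüne L, Junge O (2008) Global optimal control of perturbed systems. *J. Optim. Theory Appl.* 136:411–429.

[15] Kao CY, Osher S, Qian J (2004) Lax–Friedrichs sweeping scheme for static Hamilton–Jacobi equations. *J. Comput. Phys.* 196:367–391.

[16] Mansour R, Mirebeau JM (2024) Solving non-causal schemes for anisotropic eikonal equations, with quasi-linear complexity. Preprint; bound quoted from [19].

[17] Mirebeau JM (2014) Efficient fast marching with Finsler metrics. *Numer. Math.* 126:515–557.

[18] Mirebeau JM (2018) Fast-marching methods for curvature penalized shortest paths. *J. Math. Imaging Vision* 60:784–815.

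[19] Mirebeau JM, Mouheb Y (2026) A narrow band method for non-causal discretizations of anisotropic eikonal equations, with adaptive width, sub- and super-solution construction, and quasi-linear complexity. arXiv:2611.17947.

[20] Mirebeau JM, Portegies J (2019) Hamiltonian fast marching: a numerical solver for anisotropic and non-holonomic eikonal PDEs. *Image Processing On Line* 9:47–93.

[21] Popinet S (2009) An accurate adaptive solver for surface-tension-driven interfacial flows. *J. Comput. Phys.* 228:5838–5866.

[22] Sethian JA (1996) A fast marching level set method for monotonically advancing fronts. *Proc. Natl. Acad. Sci. USA* 93:1591–1595.

[23] Sethian JA, Vladimirsky A (2003) Ordered upwind methods for static Hamilton–Jacobi equations: theory and algorithms. *SIAM J. Numer. Anal.* 41:325–363.

[24] Tsitsiklis JN (1995) Efficient algorithms for globally optimal trajectories. *IEEE Trans. Automat. Control* 40:1528–1538.

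[25] Vladimirsky A (2008) Label-setting methods for multimode stochastic shortest path problems on graphs. *Math. Oper. Res.* 33:821–838.
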